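# A lossless Lyapunov small-gain theorem for nonlinear hybrid networks with destabilizing flows and jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of $n\ge2$ hybrid subsystems that have candidate input-to-state stability (ISS) Lyapunov functions with nonlinear rates and nonlinear gains. Some subsystems may be destabilized by flows and others by jumps. Under average and reverse average dwell-time conditions, the rates and gains guarantee ISS if and only if a uniform cyclic small-gain condition holds. This is also equivalent to the existence of a clock-dependent $\Omega$-path, which yields an exponential ISS Lyapunov function for the network. We then determine exactly for which dwell-time parameters the uniformity can be dropped, and for which it suffices to test cycles with boundedly many jumps.

## 1. Introduction

Small-gain theorems reduce the stability of a network to inequalities between functions attached to its components. The nonlinear ISS theory began with two subsystems [14, 15] and was extended to networks in [8, 16]; see [13] for a survey. When gains are aggregated by maximization, it has a particularly clean form. The gains contract along all cycles exactly when an $\Omega$-path exists, and this path combines the Lyapunov functions of the subsystems into one for the network. Hybrid versions with stabilizing flows and jumps were given in [5, 17].

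Destabilizing flows or jumps call for average dwell-time (ADT) [12] or reverse average dwell-time (RADT) [11] conditions. Networks whose subsystems all have the same type of instability were treated in [6, 7], and mixed types were handled in [17] by rescaling Lyapunov functions with clocks. The closest work to ours is that of Mironchenko, Yang and Liberzon [19]. Their main result, Theorem 2, constructs a *candidate* ISS Lyapunov function for a nonlinear network. To deduce stability when this function does not decrease, they need it to be exponential, and for mixed types they must enlarge the gains. They leave open the non-exponential case, and ask whether modifying the Lyapunov functions and gains can be avoided.

Later work provides scalar comparison principles for impulsive systems [18], clock-dependent Lyapunov functions for cascades [21], and converse theorems for switched systems [1, 9]. These results do not decide which nonlinear rates and gains guarantee ISS of a network.

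We decide this for ADT and RADT parameters $(\delta,N_0)$ and $(\delta^*,N_0^*)$ with $\delta\delta^*>1$. Section 2 introduces cycles that pass through flows and jumps as well as gains. Section 3 presents Theorem 1: ISS is guaranteed if and only if these cycles contract uniformly, and then the network has an exponential ISS Lyapunov function of maximum type. The condition involves only the original rates and gains. Section 4 completes the proof and asks whether it is enough that each cycle contracts, as in the classical theory. Theorem 2 gives the following answer.

| Dwell-time parameters | Contraction of each cycle suffices | Cycles with boundedly many jumps suffice |
|---|---|---|
| $N_0<\delta\delta^*N_0^*+1$ | yes | yes |
| $N_0\ge\delta\delta^*N_0^*+1$, $\delta\delta^*$ rational | yes | no |
| $N_0\ge\delta\delta^*N_0^*+1$, $\delta\delta^*$ irrational | no | no |

We take the clocks and the converse Lyapunov theorem from [4], and the maximum construction from [8, 17, 19]. Sampling clocks on a grid is familiar from timed automata [2]. Our irrational counterexample uses Sturmian sequences, as do counterexamples to the finiteness conjecture [3]. For the related question of periodic stability of switched linear systems, see [20].

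## 2. Framework for hybrid networks

We use the comparison classes, solution pairs, input norm $\|u\|_{(t,j)}$ and Dini derivative $\dot V(x;y)$ of [19, Section 2], but do not require solutions to be maximal. Vectors are compared componentwise.

### 2.1 Networks and their data

Consider $n\ge2$ subsystems
$$
\dot x_i\in F_i(x,u),\ \ (x,u)\in\mathcal C,\qquad x_i^+\in G_i(x,u),\ \ (x,u)\in\mathcal D. \tag{1}
$$
Each has a candidate ISS Lyapunov function $V_i$ with respect to a compact set $\mathcal A_i$. That is, $V_i$ is locally Lipschitz outside $\mathcal A_i$, lies between two $\mathcal K_\infty$ functions of $|x_i|_{\mathcal A_i}$, and satisfies
$$
V_i(x_i)\ge\max\{\max_k\chi_{ik}(V_k(x_k)),\chi_i(|u|)\}\ \Longrightarrow\ \dot V_i(x_i;y_i)\le-\varphi_i(V_i(x_i)) \tag{2}
$$
for $(x,u)\in\mathcal C$, $x_i\notin\mathcal A_i$, $y_i\in F_i(x,u)$, as well as
$$
V_i(y_i)\le\max\{\alpha_i(V_i(x_i)),\max_k\chi_{ik}(V_k(x_k)),\chi_i(|u|)\} \tag{3}
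$$
for $(x,u)\in\mathcal D$, $y_i\in G_i(x,u)$. Here $\alpha_i,\chi_i\in\mathcal K$, $\chi_{ik}\in\mathcal K\cup\{0\}$, $\chi_{ii}=0$, and $\varphi_i$ is continuous with $\varphi_i(0)=0$. The rate $\varphi_i$ may change sign, and $\alpha_i$ may cross the identity.

We call $(\varphi_i,\alpha_i,\chi_{ik})$ the *data*. A *network with these data* is any system (1) with functions $V_i$ as above. We assume throughout:

- **(H1)** $\chi_{i_1i_2}\circ\cdots\circ\chi_{i_mi_1}(r)<r$ for every closed chain of indices and every $r>0$.
- **(H2)** Each $\varphi_i$ is locally Lipschitz on $(0,\infty)$.

Assumption (H1) is the cyclic form of the small-gain condition in [19, Theorem 2]. Assumption (H2) is our only additional regularity requirement.

### 2.2 Dwell-time conditions and clocks

A hybrid time domain is *admissible* if all its points $(t',j')\preceq(t,j)$ satisfy
$$
j-j'\le\delta(t-t')+N_0,\qquad t-t'\le\delta^*(j-j')+N_0^*\delta^*, \tag{4}
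$$
where $N_0,N_0^*\ge1$ are integers. Unbounded admissible domains exist only if $\delta\delta^*\ge1$. We assume $\delta\delta^*>1$; see Remark 1 for equality. We rescale time so that $\delta=1$, and write
$$
p:=\delta\delta^*,\qquad N:=N_0,\qquad M:=N_0^*,\qquad B:=pM.
$$
A *gap* is the flow time, possibly zero, between consecutive jumps, before the first jump or after the last. Conditions (4) are linear inequalities in the gaps. They hold if all gaps equal the same number in $[1,p]$.

Let $\mathcal A:=\prod_i\mathcal A_i$. We call (1) *pre-ISS* if there are $\beta\in\mathcal{KL}$ and $\vartheta\in\mathcal K$ such that every solution pair with admissible domain satisfies
$$
|x(t,j)|_{\mathcal A}\le\max\{\beta(|x(0,0)|_{\mathcal A},t+j),\ \vartheta(\|u\|_{(t,j)})\}.
$$

Following [4, 17], we encode (4) by a clock $\tau=(a,b)\in\Theta:=[0,N]\times[0,B]$:
$$
\dot\tau\in E:=[0,1]\times\{-1\},\qquad \tau^+=(a-1,\min\{B,b+p\})\quad\text{if }a\ge1. \tag{5}
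$$
The *greedy clock* is the solution with $\dot a=1$ whenever $a<N$. It is monotone in its initial value, and continuous in the initial value and the gaps. Started at $(N,B)$, it is given by
$$
a=\min\{N+(t-t')-(j-j')\},\qquad b=\min\{B-(t-t')+p(j-j')\},
$$
with minima over $(t',j')\preceq(t,j)$. Hence a domain is admissible if and only if some solution of (5) can follow it while staying in $\Theta$.

### 2.3 Routes and cycles

Put $\alpha_{ii}:=\alpha_i$ and $\alpha_{ki}:=\chi_{ki}$ for $k\ne i$. Let $\Phi_i^t(r)$ be the greatest solution of $\dot r=-\varphi_i(r)$ in $\mathbb R_+$ starting at $r$, with value $\infty$ from a blow-up on. All maps are extended by $\infty\mapsto\infty$.

**Definition 1.** A *route* $w$ is a finite sequence of moves between the nodes $1,\dots,n$, each starting where the previous one ends. A move is

- a *flow* of duration $t$ at node $i$, with map $\Phi_i^t$;
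- a *transfer* from $i$ to $k\ne i$, with map $\chi_{ki}$; or
- a *jump* from $i$ to $k$, with map $\alpha_{ki}$.

The *gain* $\gamma_w$ is the composition of these maps. The flows and jumps determine a hybrid time domain, in which transfers take no time. If it ends at $(t,j)$, then $w$ has *duration* $t$ and *length* $t+j$. A *cycle* is a closed route that contains a jump and whose periodic repetition is admissible. A route *contracts* if $\gamma_w(r)<r$ for all $r>0$.

By monotonicity, a closed route with a jump is a cycle whenever the greedy clock can follow it from some $\theta\in\Theta$ and ends at a value $\ge\theta$.

Define a hybrid system $\mathcal R$ with state $(i,r,\tau)\in\{1,\dots,n\}\times\mathbb R_+\times\Theta$. It flows by $\dot r=-\varphi_i(r)$, $\dot\tau\in E$. Its discrete transitions are
$$
(i,r,\tau)\mapsto(k,s,\tau),\ \ k\ne i,\ 0\le s\le\chi_{ki}(r),\qquad\quad (i,r,\tau)\mapsto(k,s,\tau^+),\ \ a\ge1,\ 0\le s\le\alpha_{ki}(r).
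$$
We again call these transfers and jumps. Solutions of $\mathcal R$ are called *trajectories*, and $r$ is the *level*. A finite piece of a trajectory follows a route $w$, and its levels satisfy $r_{\rm end}\le\gamma_w(r_{\rm start})$. We will use the following property.

**(S)** The set $\{r=0\}$ is globally pre-asymptotically stable for $\mathcal R$: it is stable, all trajectories are bounded, and complete trajectories converge to it.

**Lemma 1.** *Let $I\subset(0,\infty)$ be compact. Pieces of trajectories with levels in $I$ and length at most $L$ contain boundedly many transfers. Every sequence of such pieces has a subsequence whose durations and levels converge, move by move, to those of a piece of a trajectory.*

*Proof.* If the first claim fails, there are jump-free subpieces with arbitrarily many transfers and arbitrarily short duration. A diagonal limit gives an infinite chain of transfers with levels in $I$. By (H1), the levels at each node decrease along this chain. Some closed chain of at most $n$ gains is traversed infinitely often. At the limit $r^*>0$ of its starting levels it has gain at least $r^*$, contrary to (H1).

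For the second claim, merge consecutive flows, pass to a subsequence with a fixed pattern of moves, and use (H2). ∎

## 3. Interconnections and the small-gain theorem

The functions below replace the inverses $\sigma_i^{-1}$ of the components of an $\Omega$-path.

**Definition 2.** A *clocked $\Omega$-path* consists of locally Lipschitz functions $\omega_i:\mathbb R_+\times\mathbb R^2\to\mathbb R_+$, nondecreasing in the first argument, with the following properties. There are $\psi_1,\psi_2\in\mathcal K_\infty$ with $\psi_1(r)\le\omega_i(r,\tau)\le\psi_2(r)$ on $\mathbb R_+\times\Theta$. Moreover, for all $r>0$, $\tau\in\Theta$ and all $i,k$,
$$
\dot\omega_i\big((r,\tau);(-\varphi_i(r),f)\big)\le-\omega_i(r,\tau)\qquad (f\in E), \tag{6}
$$
$$
\omega_k(\chi_{ki}(r),\tau)\le e^{-1}\omega_i(r,\tau), \tag{7}
$$
$$
\omega_k(\alpha_{ki}(r),\tau^+)\le e^{-1}\omega_i(r,\tau)\qquad(a\ge1). \tag{8}
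$$

**Theorem 1.** *The following statements are equivalent.*

**(a)** *Every network with the given data is pre-ISS.*

**(b)** *For every compact $I\subset(0,\infty)$ there is $\varepsilon>0$ such that $\gamma_w(r)\le r-\varepsilon$ for all cycles $w$ and all $r\in I$.*

**(c)** *There is a clocked $\Omega$-path $\omega$.*

*In this case, for every network with these data,*
$$
V(x,\tau):=\max_i\omega_i(V_i(x_i),\tau) \tag{9}
$$
*is an exponential ISS Lyapunov function with respect to $\mathcal A\times\Theta$ for the system (1), (5), with rate coefficients $c=d=1$.*

We use the converse theorem of [4]; see also [10, Chapter 7]. Consider a hybrid system without inputs whose flow and jump sets are closed. Let its flow and jump maps be outer semicontinuous, locally bounded and nonempty on these sets, with convex flow values. If a compact set is globally pre-asymptotically stable, then there is a smooth function $U$, bounded above and below by $\mathcal K_\infty$ functions of the distance to that set, with $\dot U\le-U$ on flows and $U^+\le e^{-1}U$ at jumps.

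*Proof of Theorem 1.* We prove (c)⇒(a)⇒(S)⇒(c)⇒(b) here. The implication (b)⇒(S) is Proposition 1 in Section 4.

**(c)⇒(a).** The function (9) lies between $\psi_1(\max_iV_i)$ and $\psi_2(\max_iV_i)$. Near a point with $x\notin\mathcal A$, only indices with $x_i\notin\mathcal A_i$ can attain the maximum, so $V$ is locally Lipschitz there. Put $\chi:=\max_i\psi_2\circ\chi_i$.

Let $(x,u)\in\mathcal C$, $x\notin\mathcal A$ and $V\ge\chi(|u|)$, and let $i$ attain the maximum in (9). Then $V_i\ge\chi_i(|u|)$. Also $V_i\ge\chi_{ik}(V_k)$ for every $k$, since otherwise (7) would give $V\le e^{-1}V$. Thus (2) yields
$$
V_i(x_i+hy_i)\le V_i(x_i)-h\varphi_i(V_i(x_i))+o(h).
$$
As $\omega_i$ is monotone and locally Lipschitz, (6) bounds the Dini derivative of the $i$-th term of (9) by $-V$. This holds for every maximizing index, so $\dot V\le-V$.

At jumps, (3) and (8) give $V^+\le\max\{e^{-1}V,\chi(|u|)\}$. Equipping an admissible solution with the greedy clock, we obtain
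$$
V(t,j)\le\max\{e^{-(t+j)}V(0,0),\ \chi(\|u\|_{(t,j)})\}.
$$
This proves (a) and the last assertion of the theorem.

**(a)⇒(S).** Take $x_i\in\mathbb R_+$, $V_i=x_i$, $\mathcal C=\mathcal D=\mathbb R^n_+$ and no input. With $\Gamma_i(x):=\max_k\chi_{ik}(x_k)$, set
$$
F_i(x):=\begin{cases}(-\infty,-\varphi_i(x_i)]&\text{if }x_i>0\text{ and }x_i\ge\Gamma_i(x),\\ \mathbb R&\text{otherwise,}\end{cases}
\qquad G_i(x):=[0,\max\{\alpha_i(x_i),\Gamma_i(x)\}].
$$
This network has the given data. Let $\beta$ be its $\mathcal{KL}$ bound. We claim that every piece of a trajectory of length $t+j$ satisfies
$$
r_{\rm end}\le\beta(r_{\rm start},t+j). \tag{10}
$$

Suppose first that all levels of the piece are positive. Each transfer or jump then applies its map times a factor in $(0,1]$. Multiply all flow durations and all transfer factors by $1-\varepsilon$. Add flow time $\varepsilon$ to every gap, distributed so that each transfer is immediately preceded by a flow of positive duration. Every gap $T$ becomes $(1-\varepsilon)T+\varepsilon$, so the domain remains admissible by convexity. By (H2), the final level changes by $o(1)$ as $\varepsilon\to0$.

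The network can reproduce this modified piece. Start with all coordinates zero except the one at the current node $i$, and let that coordinate carry the level. During a flow, drive the other coordinates quickly to zero. At a jump, set them to zero. Just before a transfer to $k$, raise $x_k$ to the required level over an interval so short that $x_k<\chi_{ki}(x_i)$ throughout. All these motions are allowed by $F$ and $G$. Letting $\varepsilon\to0$ proves (10) for positive levels.

A trajectory could leave level zero only during a flow. Applying (10) from arbitrarily small positive levels excludes this, so (10) holds in general. It gives stability, boundedness, and convergence of trajectories of unbounded length. A complete trajectory of bounded length has infinitely many transfers. By Lemma 1 its level comes arbitrarily close to zero, so it converges by stability.

**(S)⇒(c).** The converse theorem applies to $\mathcal R$ and gives a function $U(i,r,\tau)$. Define
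$$
\omega_i(r,\tau):=\max_{0\le\lambda\le1}U(i,\lambda r,\tau).
$$
This is locally Lipschitz and nondecreasing in $r$, and it has the required bounds. Since transitions of $\mathcal R$ may lead to any lower level, (7) and (8) hold.

By the formula for the directional derivative of a maximum of smooth functions, the left side of (6) is the largest value of
$$
-\lambda\varphi_i(r)\,\partial_rU+\nabla_\tau U\cdot f,\qquad\text{evaluated at }(i,\lambda r,\tau),
$$
over the maximizers $\lambda$. These are positive. Either $\lambda=1$, or $\lambda<1$ and $\partial_rU=0$. In both cases the expression equals $-\varphi_i(\lambda r)\partial_rU+\nabla_\tau U\cdot f$, which is at most $-U=-\omega_i(r,\tau)$.

**(c)⇒(b).** Let $w$ be a cycle at node $i$. Run the greedy clock from $(N,B)$ along its repetition. The values at the ends of the periods are nonincreasing, and their limit $\theta$ is reproduced by one period. By (6)–(8), the level can neither blow up nor leave zero along $w$, and
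$$
\omega_i(\gamma_w(r),\theta)\le e^{-1}\omega_i(r,\theta).
$$
If (b) failed, a convergent sequence of triples $(i,r,\theta)$ would give $\omega_i(r,\theta)\le e^{-1}\omega_i(r,\theta)$ with $r>0$, which is impossible. ∎

**Remark 1.** The proof of (a)⇔(c) uses only that $\Theta$ is compact, that admissibility is a convex constraint on the gaps, and that some equally spaced jumps are admissible. This equivalence therefore also holds when $\delta\delta^*=1$, and when only one condition in (4) is imposed and only its clock is kept.

**Remark 2.** Since Theorem 1 is an equivalence, it applies whenever the constructions of [19] establish (a). It does not require exponential rates, or subsystems with a common type of instability.

## 4. Reducing the small-gain condition to cycles

The difficulty in passing from cycles to trajectories is that the clock need never return to an earlier value. We therefore look for points at which a trajectory can be cut and closed. Put $\eta:=\min\{1/2,\,p-1\}$.

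### 4.1 Short routes

**Lemma 2.** *Suppose that every cycle with exactly one jump contracts.*

1. *Every closed jump-free route that contains a transfer and has duration at most $\eta$ contracts.*
2. *For every $L$, some $\kappa_L\in\mathcal K_\infty$ bounds the gains of all routes of length at most $L$.*

*Proof.* (1) For duration zero this is (H1). Otherwise, some power $w^m$ has duration in $[1,p]$. Turning one of its transfers into a jump preserves the gain and produces a cycle with one jump. Thus $\gamma_w^m<\mathrm{id}$, and $\gamma_w<\mathrm{id}$ by monotonicity.

(2) A flow of duration $1$ followed by a jump from $i$ to $i$ is a cycle, so $\alpha_i\circ\Phi_i^1<\mathrm{id}$. Hence $\Phi_i^1$ is finite and tends to zero at zero. Scalar solutions are monotone in time, so $\Phi_i^t\le\max\{\mathrm{id},\Phi_i^1\}$ for $t\le1$.

Take a jump-free route of duration at most $\eta$. By (1), deleting closed subroutes that contain a transfer cannot decrease its gain. What remains has at most $n-1$ transfers and $n$ flows. Finally, a route of length at most $L$ splits into boundedly many such routes and jumps. ∎

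### 4.2 Renewal points

A *schedule* is an initial value in $\Theta$ together with an infinite sequence of gaps $T_0,T_1,\dots$ that the greedy clock can follow. Schedules form a compact, shift-invariant set in the product topology. Every finite admissible domain extends to a schedule: started at $(N,B)$, the greedy clock keeps $a+b\ge1$, so it can always flow until a jump is allowed. In this section, clock values along a trajectory refer to the greedy clock.

Let $b_m$ be the value of $b$ at the end of gap $m$, and let $e_m$ be the time spent at $a=N$ during that gap. The *slack* of the gap is
$$
s_m:=\max\Big\{e_m,\ \max_{0\le l<M}\min\{T_m,\ b_m,\dots,b_{m+l},\ b_{m+l}+p-B\}\Big\}.
$$
It is a continuous, nonnegative function of the schedule. A schedule is *rigid* if all its slacks vanish. A *burst* is a maximal group of simultaneous jumps; it has at most $N$ members. Put
$$
K:=\max\{N,M+1\}\ \text{ if }N<B+1,\qquad K:=M+1\ \text{ otherwise.}
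$$

**Lemma 3.** *Every rigid schedule contains a burst of at least $K$ jumps. If $p$ is rational, it also contains an infinite sequence of points, boundedly many jumps apart, at which the clock takes only finitely many values.*

*Proof.* Say that $b$ *overflows* at a jump if $b+p>B$ just before it. In a rigid schedule $\dot a=1$ almost everywhere, so $a+b$ is constant during flows. It grows by $p-1$ at every jump without overflow. Hence overflows occur infinitely often.

Consider a burst with an overflow that follows a gap $T_m>0$. If $b_m>0$, the first overflow occurs within $M$ jumps, and then $s_m>0$. So $b_m=0$. The burst therefore has at least $M+1$ jumps, and it ends with $b=B$.

Suppose one such burst ends with $a=z$, and the next one has $K'$ jumps and ends with $a=z'$. If there are $J$ jumps between the two bursts, the elapsed time is $B+pJ$. Consequently
$$
z+B+(p-1)J\le N,\qquad z'=z+B+(p-1)J-K'. \tag{11}
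$$
If $N<B+1$ and always $K'\le N-1$, then $z$ grows by at least $B+1-N>0$ each time, which is impossible. This proves the first claim.

If $qp$ is an integer for an integer $q\ge1$, then (11) shows that $J$ is bounded and $z'\equiv z\pmod{1/q}$. The ends of these bursts give the second claim. ∎

A *cluster* is a group of $K$ consecutive jumps that spans time less than $\eta$.

**Lemma 4.** *There are $\varepsilon>0$ and $L$, depending only on $p,N,M$, such that every block of $L$ consecutive gaps of a schedule contains a cluster or a gap with slack at least $\varepsilon$.*

*Proof.* The schedules whose first $l$ gaps contain a cluster or a slack greater than $1/l$ form an open set. These sets increase with $l$, and by Lemma 3 they cover all schedules. Use compactness and shift invariance. ∎

A point $P$ of a schedule is a *renewal point of type* $\theta\in\Theta$ if $\theta\le\tau(P)$ and the greedy clock, restarted from $\theta$ at $P$, stays in $\Theta$ and rejoins the original clock within $N+M$ jumps.

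**Lemma 5.**

1. *Every gap with slack at least $\varepsilon$ contains a renewal point whose type lies in a finite set depending only on $\varepsilon,N,B$.*
2. *Just before the last jump of a cluster, $b>B-1/2$, and this point is a renewal point of type $(a,B-1)$.*
3. *If $N<B+1$, every cluster contains a renewal point with type in the finite set $\Theta\cap(\mathbb Z\times\frac12\mathbb Z)$.*

*Proof.* (1) If $e_m\ge\varepsilon$, then $b$ passes a multiple of $\varepsilon$ while $a=N$, and the clock value itself is the type. Otherwise $T_m\ge\varepsilon$, so $a$ takes a value in $\varepsilon\mathbb Z\cup\{N\}$ during the gap. At that point, round $b$ down to a multiple of $\varepsilon$. The restarted $b$ stays within $\varepsilon$ of the original one. For the index $l$ attaining the slack, it therefore remains nonnegative through gap $m+l$, and both clocks have $b=B$ after the next jump.

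(2) Inside a cluster, after $l$ of its jumps,
$$
b>\min\{B,lp\}-1/2. \tag{12}
$$
At least $M$ jumps precede the last one, so $b>B-1/2$ there. Since $p>1$, the last jump takes both $b$ and $B-1$ to $B$.

(3) By (4), $N+1$ consecutive jumps span time at least $1$. So a cluster can exist only if $K=N\ge M+1$. Consider $a$ plus the number of jumps of the cluster made so far. This quantity is continuous, is at most $N$ just after the first jump, and is at least $N$ just before the last. Hence $a$ is an integer at some point between these two.

Round $b$ down to a multiple of $1/2$ at that point. By (12), the restarted $b$ stays positive and exceeds $B-1$ before the last jump. The two clocks then rejoin. ∎

Fix a finite set $\Theta_0\subset\Theta$ and an integer $L'$. A *renewal sequence* on a trajectory consists of points $P_l$ with types $\theta_l\in\Theta_0$ such that

- each piece $[P_l,P_{l+1}]$ has between $1$ and $L'$ jumps, and
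- the greedy clock started at $\theta_l$ follows this piece and ends at a value $\ge\theta_{l+1}$.

Renewal points with types in $\Theta_0$ form such a sequence if consecutive ones are between $N+M$ and $L'$ jumps apart. The *label* of $P_l$ is its node together with its type.

**Lemma 6.** *Suppose that all cycles with at most $n|\Theta_0|L'$ jumps contract. Along a renewal sequence, the levels at points with a given label are nonincreasing. If the sequence is infinite, the trajectory's level cannot stay in a compact subset of $(0,\infty)$.*

*Proof.* Regard the pieces as edges between the $\nu:=n|\Theta_0|$ labels. Every closed walk is a cycle, and those with at most $\nu$ edges contract. A longer closed walk contains a closed subwalk with at most $\nu$ edges, whose deletion cannot decrease the gain. By induction, all closed walks contract. This proves the first claim.

In an infinite sequence, some label returns within $\nu$ pieces infinitely often. If the level stayed in a compact subset of $(0,\infty)$, the levels at this label would converge to some $r^*>0$. By Lemma 1, the returns would have a limit cycle $w$ with at most $\nu L'$ jumps and $\gamma_w(r^*)\ge r^*$. This is a contradiction. ∎

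If $N<B+1$, Lemmas 4 and 5 give a renewal sequence on every trajectory: choose one point from each block of $L$ gaps, and separate the blocks by $N+M$ gaps. The set $\Theta_0$ and the bound $L'$ depend only on $p,N,M$. In this case we put $\ell:=|\Theta_0|L'$.

If $N=M=1$, the clock equals $(0,B)$ after every jump. These points form a renewal sequence, and we take $\ell:=1$.

### 4.3 From cycles to stability

**Lemma 7.** *Suppose that all cycles contract, or that $N<B+1$ and all cycles with at most $\ell n$ jumps contract. Then there is $\kappa\in\mathcal K_\infty$ such that $r_{\rm end}\le\kappa(r_{\rm start})$ for every piece of a trajectory.*

*Proof.* We place *marks* on the trajectory, with labels from a fixed finite set. The length up to the first mark, and from each mark to the next mark or to the end, will be uniformly bounded. We also require that marks $P$ before $Q$ with the same label satisfy
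$$
r(Q)\le\kappa_*(r(P)) \tag{13}
$$
for a fixed $\kappa_*\in\mathcal K_\infty$.

This suffices. From the first mark, pass to the last mark with the same label, then to the next mark, and repeat. Each label is used at most once. So (13) and Lemma 2 bound the final level by a composition of boundedly many fixed $\mathcal K_\infty$ functions.

If $N<B+1$, use the renewal sequence above and Lemma 6.

Now let $N\ge B+1$, so that $K=M+1$. Choose one mark in each of the separated blocks. It is either a renewal point from Lemma 5(1), labelled by its node and type, or the point just after a cluster, labelled by its node and $\lfloor2a\rfloor$. For marks of the first kind, $[P,Q]$ is a cycle, so $r(Q)\le r(P)$.

For marks of the second kind, let $Q'$ be the point just before the cluster ending at $Q$, and let $v$ be the route from $Q'$ to $Q$. By Lemma 2(1), we may reduce $v$ to at most $n-1$ transfers per gap without decreasing its gain. Form $\bar v$ from $v$ by deleting all flows and one jump; if that jump changes the node, replace it by a transfer.

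The route $\bar v$ has $M$ simultaneous jumps. Started from $\tau(Q')$, the clock ends it with $b=B$ and
$$
a=a(Q')-M\ge a(Q)+1-\eta>a(P).
$$
Thus $[P,Q']$ followed by $\bar v$ is a cycle. Writing $\bar\mu:=\gamma_{\bar v}$, we get $\bar\mu(r(Q'))\le r(P)$.

On the other hand $r(Q)\le\mu(r(Q'))$, where $\mu$ is the gain of $v$ with each flow map replaced by $\kappa_1$ from Lemma 2. If some factor is zero, then $r(Q)=0$. Otherwise $\mu,\bar\mu\in\mathcal K$. Every factor of $\bar\mu$ occurs in $\mu$, so $\mu$ is bounded whenever $\bar\mu$ is. Therefore
$$
s\mapsto\sup\{\mu(r):\bar\mu(r)\le s\}
$$
is finite, nondecreasing, and tends to zero at zero. Only finitely many pairs $(\mu,\bar\mu)$ occur, which proves (13). ∎

Call a complete trajectory *persistent* if its level stays in a compact subset of $(0,\infty)$. Under the conclusion of Lemma 7, property (S) holds if there is no persistent trajectory. By Lemma 1 and the bound $T_m\le B$, a persistent trajectory has infinitely many jumps.

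**Proposition 1.** *Condition (b) implies (S).*

*Proof.* Lemma 7 applies. Suppose there is a persistent trajectory. By Lemma 4, it contains infinitely many renewal points $P_l$ that are all of the kind in Lemma 5(1), with a common type, or all of the kind in Lemma 5(2). After passing to a subsequence, they are at least $N+M$ jumps apart and have a common node. We may also assume that their levels converge to some $r^*>0$ and that $a(P_l)$ converges.

In the first case, let $w_l:=[P_l,P_{l+1}]$. In the second, append to this route a flow of duration $\max\{0,a(P_l)-a(P_{l+1})\}$. This duration tends to zero, so it is eventually less than $1/2$. The clock started at $(a(P_l),B-1)$ then follows $w_l$ and ends no lower than it started.

In both cases $w_l$ is a cycle for large $l$, and $\gamma_{w_l}(r(P_l))\ge r^*-o(1)$. This contradicts (b). ∎

The proof of Theorem 1 is now complete.

### 4.4 Which cycles have to be tested

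**Theorem 2.**

1. *Let $N<B+1$. Then (a)–(c) hold if and only if every cycle with at most $\ell n$ jumps contracts. The integer $\ell$ depends only on $p,N,M$, and $\ell=1$ if $N=M=1$.*
2. *Let $N\ge B+1$ and let $p$ be rational. Then (a)–(c) hold if and only if every cycle contracts. For every $L$, there are data with $n=4$ for which all cycles with at most $L$ jumps contract but (a) fails.*
3. *Let $N\ge B+1$ and let $p$ be irrational. There are linear data with $n=2$ for which every cycle contracts but (a) fails.*

*Proof.* Necessity in (1) and (2) follows from (b). Sufficiency in (1) follows from Lemmas 6 and 7.

**Sufficiency in (2).** By Lemma 7, it is enough to exclude a persistent trajectory. Suppose that, for some $\varepsilon$ and $L$, every block of $L$ of its gaps contains a slack of at least $\varepsilon$. Then Lemma 5(1) gives an infinite renewal sequence, contrary to Lemma 6.

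Otherwise, for every $l$ it has $l$ consecutive gaps with slacks below $1/l$. Shift to these blocks and take a diagonal limit using Lemma 1. This gives a persistent trajectory with a rigid schedule. By Lemma 3 it has an infinite renewal sequence, again contrary to Lemma 6.

**An admissible schedule.** Both counterexamples use the following pattern. Let $N\ge B+1$ and $M\le T\le B$. Round $l$ consists of a flow of duration $T$ followed by $\lfloor lT\rfloor-\lfloor(l-1)T\rfloor$ simultaneous jumps. There are at least $M$ jumps in each round, and $1+T\le N$. Hence the greedy clock started at $(0,B)$ follows this schedule, and after round $l$ it equals $(lT-\lfloor lT\rfloor,B)$.

We also use that a cycle with duration $T_{\rm tot}$ and $J$ jumps satisfies $J\le T_{\rm tot}\le pJ$, by (4).

**Proof of (3).** Take
$$
\varphi_1(r)=-r,\quad\alpha_1(r)=e^{-2p}r,\quad\varphi_2(r)=2pr,\quad\alpha_2(r)=er,\quad\chi_{12}(r)=\chi_{21}(r)=e^{-B}r. \tag{14}
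$$
Consider a cycle. Let $t_i$ be its flow time at node $i$, and $J_i$ its number of jumps from $i$ to $i$. Let $J_\times$ count the other jumps, and let $m$ count all moves from $1$ to $2$. The logarithm of its linear gain is
$$
t_1-2pt_2-2pJ_1+J_2-2Bm=2(t_1-Bm-pJ_1)-(2p-1)t_2-J_1-J_\times-(T_{\rm tot}-J).
$$
A stay at node $1$ containing $l$ jumps lasts at most $B+pl$. Hence $t_1\le Bm+pJ_1$; for $m=0$ this follows from $T_{\rm tot}\le pJ$. All terms on the right are therefore nonpositive. They can all vanish only if $J=T_{\rm tot}=Bm$, which is impossible because $J\ge1$ and $B$ is irrational. So every cycle contracts.

Now use the schedule above with $T=B$. Flow at node $1$, jump at node $2$, and transfer in between. After $l$ rounds the logarithm of the gain is $\lfloor lB\rfloor-lB>-1$. Thus (S), and hence (a), fails.

**The counterexample in (2).** Fix $L\ge1$, and an integer $q\ge1$ with $qB\in\mathbb Z$. Choose $h=1/(qH)$ with an integer $H$ so large that $4Lh<1/(2q)$. Choose a multiple $m_0$ of $2q$ with $m_0h\ge4$ and $B-1/m_0\ge M$, and put $\varepsilon:=1/(3m_0)$.

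Let $g$ satisfy $g(y+h)=g(y)+h$, $g(0)=0$ and $g(2\varepsilon)=h-2\varepsilon$, and be affine on $[0,2\varepsilon]$ and $[2\varepsilon,h]$. Both $g$ and $g^{-1}$ are at most $\mathrm{id}+h$, have Lipschitz constant $\Lambda:=h/(2\varepsilon)$, and commute with shifts by $2$ and by $B$. Choose $t_0\in(0,1/(2q))$ with $\Lambda^{4L}t_0<\varepsilon$, and $R>2L/t_0$.

We give the data in the coordinate $y=\ln r$.

- At nodes $1$ and $3$, the flow is $\dot y=-1$ and the jump map is $y-R$.
- At nodes $2$ and $4$, the flow is $\dot y=-R$ and the jump map is $y+2$.
- The only nonzero gains are those along $1\to2\to3\to4\to1$. In this order they are $g(y)$, $y-B$, $g^{-1}(y)-\varepsilon$ and $y-B$.

Assumptions (H1) and (H2) hold.

*A long cycle does not contract.* Use $m_0$ rounds of the schedule with $T=B-3\varepsilon$, starting at node $1$. Flow at odd nodes and jump at even nodes. Since $m_0$ is even and $m_0T=m_0B-1$ is an integer, this is a cycle.

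Write each flow as a shift by $-B$ followed by a shift by $3\varepsilon$. The shifts by $-B$ and by $2$ commute with all the maps, and they add up to $-2$. Without them, two rounds act as
$$
y\mapsto g^{-1}\big(g(y+3\varepsilon)+3\varepsilon\big)-\varepsilon,
$$
which sends $lh-\varepsilon$ to at least $(l+1)h-\varepsilon$ for every integer $l$. The whole cycle therefore sends $-\varepsilon$ to at least $-\varepsilon+m_0h/2-2\ge-\varepsilon$. So (b) and (a) fail.

*Cycles with at most $L$ jumps contract.* This is clear if the cycle uses a zero gain or stays at an odd node. If it stays at an even node, it follows from $J\le T_{\rm tot}$ and $R>2$.

Otherwise the cycle makes an even number $m\ge2$ of visits to odd nodes. All its maps are increasing bijections, so we may start it on entry to node $1$. Let $t_o,t_e$ be its flow times at odd and even nodes, and let $J_o,J_e$ count the jumps that stay at such nodes. The cycle increases $y$ by at most
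$$
W:=-t_o-Rt_e-RJ_o+2J_e-m(B-h).
$$
This is negative unless $m\le4L$, $J_o=0$ and $t_e<t_0$, so assume these three conditions.

Every stay at an odd node now lasts at most $B$, so $S:=mB-t_o\ge0$. Put $D:=mB-J_e\in\frac1q\mathbb Z$. From $J_e\le t_o+t_e$ we get $D\ge S-t_e>-1/q$, and hence $D\ge0$. Moreover,
$$
W\le S-2D+mh\le t_e+mh-D<1/q-D.
$$
This settles the case $D>0$.

If $D=0$, then $S\le t_e<t_0$. Extend every stay at an odd node to duration $B$, and delete the flows at even nodes. The shifts by $-B$ and $2$ then cancel, and the resulting map is $y\mapsto y-m\varepsilon/2$. The actual map exceeds it by at most $\Lambda^mS<\varepsilon$. So the cycle contracts. ∎

**Remark 3.** Condition (b) cannot be replaced by (H1) together with stability of each subsystem, whatever the dwell-time parameters. In (14), replace $e^{-B}$ by $e^{-1/2}$. Then (H1) holds, and by (4) each node alone decays exponentially on admissible domains. However, flowing for time $1$ at node $1$ and jumping once at node $2$, with transfers in between, gives a cycle with gain $er$. Thus the rates and gains need not be modified, but the small-gain condition must take the flows and jumps into account.

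### 4.5 Example

The example in [19, Section 4.3], with the constants chosen there, has the data
$$
\varphi_1(r)=-2r,\quad\alpha_1(r)=r/e,\quad\varphi_2(r)=\tfrac52r,\quad\alpha_2(r)=er,\quad\chi_{12}(r)=r^2,\quad\chi_{21}(r)=\sqrt r/5.
$$
Take $N_0=N_0^*=1$. In the original time scale, the gaps between jumps lie in $[T_-,T_+]$, where $T_-=1/\delta<T_+=\delta^*$.

Use $y=\ln r$ at node $1$ and $y=2\ln r$ at node $2$. The flows change $y$ at rates $2$ and $-5$, and the jumps change it by $-1$ and $2$. The two changes of node in a round trip subtract $\ln25$ in total.

Cycles that stay at one node all contract exactly when $T_+<1/2$ and $T_->2/5$. Under these conditions, a stay at node $1$ with $l$ jumps adds at most $2(l+1)T_+-l<1$. A stay at node $2$ with $l$ jumps adds at most $2l-5\max\{l-1,0\}T_-\le2$. Since $\ln25>3$, all remaining cycles contract as well.

By Theorem 2(1), these data guarantee stability if and only if $2/5<T_-<T_+<1/2$. The interval certified in the worked example of [19] is $[4/9,\,9/20]$.

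## 5. Conclusion and future research

We have characterized the nonlinear rates and gains that guarantee ISS of a hybrid network under ADT and RADT conditions with $\delta\delta^*>1$. Whenever they do, the network has an exponential ISS Lyapunov function of the form (9). The results suggest the following procedure.

1. Find candidate ISS Lyapunov functions for the subsystems and check (H1) and (H2).
2. If $N_0<\delta\delta^*N_0^*+1$, test the cycles with at most $\ell n$ jumps.
3. Otherwise test all cycles, uniformly if $\delta\delta^*$ is irrational.

Necessity refers to the class of all networks with the given data, and the network used to prove it has unbounded set-valued flow maps. A particular network may be ISS although its data fail the test.

Several questions remain. For $\delta\delta^*=1$ we have proved (a)⇔(c), but not a cyclic test. The path $\omega$ comes from a converse theorem, and the bound $\ell$ comes from compactness except when $N_0=N_0^*=1$; explicit constructions of both would be useful. Finally, our arguments rely on aggregation by maximization, and sum-type gains will require other methods.

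## References

1. S. Ahmed, P. Bachmann, S. Trenn. Lyapunov characterization for ISS of impulsive switched systems. arXiv:2410.22521.
2. R. Alur, D. L. Dill. A theory of timed automata. *Theoret. Comput. Sci.* 126, 1994.
3. T. Bousch, J. Mairesse. Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture. *J. Amer. Math. Soc.* 15, 2002.
4. C. Cai, A. R. Teel, R. Goebel. Smooth Lyapunov functions for hybrid systems, Part II: (Pre)asymptotically stable compact sets. *IEEE Trans. Automat. Control* 53, 2008.
5. S. Dashkovskiy, M. Kosmykov. Input-to-state stability of interconnected hybrid systems. *Automatica* 49, 2013.
6. S. Dashkovskiy, M. Kosmykov, A. Mironchenko, L. Naujok. Stability of interconnected impulsive systems with and without time delays, using Lyapunov methods. *Nonlinear Anal. Hybrid Syst.* 6, 2012.
7. S. Dashkovskiy, A. Mironchenko. Input-to-state stability of nonlinear impulsive systems. *SIAM J. Control Optim.* 51, 2013.
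8. S. Dashkovskiy, B. S. Rüffer, F. R. Wirth. Small gain theorems for large scale systems and construction of ISS Lyapunov functions. *SIAM J. Control Optim.* 48, 2010.
9. M. Della Rossa, A. Tanwani. Converse Lyapunov results for stability of switched systems with average dwell-time. arXiv:2405.03560.
10. R. Goebel, R. G. Sanfelice, A. R. Teel. *Hybrid Dynamical Systems: Modeling, Stability, and Robustness*. Princeton University Press, 2012.
11. J. P. Hespanha, D. Liberzon, A. R. Teel. Lyapunov conditions for input-to-state stability of impulsive systems. *Automatica* 44, 2008.
12. J. P. Hespanha, A. S. Morse. Stability of switched systems with average dwell-time. *IEEE Conf. Decision and Control*, 1999.
13. Z.-P. Jiang, T. Liu. Three decades of the nonlinear ISS small-gain theorem: theory, methodologies and applications. arXiv:2612.33852.
14. Z.-P. Jiang, I. M. Y. Mareels, Y. Wang. A Lyapunov formulation of the nonlinear small-gain theorem for interconnected ISS systems. *Automatica* 32, 1996.
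15. Z.-P. Jiang, A. R. Teel, L. Praly. Small-gain theorem for ISS systems and applications. *Math. Control Signals Systems* 7, 1994.
16. I. Karafyllis, Z.-P. Jiang. A vector small-gain theorem for general non-linear control systems. *IMA J. Math. Control Inform.* 28, 2011.
17. D. Liberzon, D. Nešić, A. R. Teel. Lyapunov-based small-gain theorems for hybrid systems. *IEEE Trans. Automat. Control* 59, 2014.
18. J. L. Mancilla-Aguilar, H. Haimovich. Uniform input-to-state stability for switched and time-varying impulsive systems. arXiv:1904.03440.
19. A. Mironchenko, G. Yang, D. Liberzon. Lyapunov small-gain theorems for networks of not necessarily ISS hybrid systems. *Automatica* 88, 2018; arXiv:1610.01403.
20. I. D. Morris. Stability with respect to periodic switching laws does not imply global stability under arbitrary switching. arXiv:2510.08074.
21. G. Zhang, A. Tanwani. ISS Lyapunov functions for cascade switched systems and sampled-data control. arXiv:1904.00616.
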